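\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathcal{F}^{(2)}}
\newcommand{\M}{\mathcal{M}^{(2)}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathbf{b}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\rv}{\text{{\sc Rev}}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{define}{Definition}

\begin{document}

\title{A Simple Constant-Competitive Auction for Ordered Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller of a digital good may know how her bidders are ranked without knowing the distributions of their valuations. A prior-free auction for this setting is measured against the best price vector that is monotone in the ranking and capped at the second highest bid.

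Bhattacharya, Kulkarni and Xu, and independently Koutsoupias, Leonardi and Roughgarden, showed that a truthful auction can always earn a constant fraction of this benchmark. Both proofs split the bidders at random and show that many intervals of bidders are split evenly at the same time.

We give a proof with no sampling and no probabilistic estimates. Our auction scans the bidders in order and keeps a leaky bucket for each candidate price. Two telescoping sums show that it is $57$-competitive. The ratio proved by Bhattacharya et al.\ was $2700$.
\end{abstract}

\section{Introduction}

A seller has unlimited copies of an item, and each of $n$ bidders wants one copy. The valuations are private, so the seller uses a {\em truthful} auction, in which reporting the true valuation is a dominant strategy. Her objective is revenue.

If the valuations come from known independent distributions, then it is optimal to offer each bidder the best take-it-or-leave-it price for her distribution, called her {\em reserve price}~\cite{myerson}. A {\em prior-free} auction has no such knowledge. It is judged on every input separately, against a benchmark that stands in for the Bayesian optimum. Identically distributed bidders share one reserve price. This suggests the benchmark $\F$ of Goldberg et al.~\cite{goldberg}, the best revenue from a single price not exceeding the second highest bid. Some cap is needed, since no truthful auction can extract a constant fraction of one arbitrarily large bid.

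Leonardi and Roughgarden~\cite{LR} considered non-identical bidders for whom the order of the reserve prices is known. The corresponding benchmark $\M$ allows any price vector that is monotone in this order, under the same cap. It can exceed $\F$ by a logarithmic factor. They obtained a competitive ratio of $O(\log^* n)$. Bhattacharya, Kulkarni and Xu~\cite{BKX} and Koutsoupias, Leonardi and Roughgarden~\cite{KLR} then reduced the ratio to a constant.

\paragraph{Our Result} {\em We give a short and elementary proof of the theorem of~\cite{BKX,KLR}, by exhibiting a truthful polynomial-time auction that is $57$-competitive against $\M$.}

\medskip
The auction keeps one bucket per price, and the contents of the buckets are the probabilities of offering these prices. Each bid adds to the buckets of the prices it would have accepted. When the total exceeds one, all the buckets drain. We show that the total drainage is large if the benchmark is large, and that the revenue is large if the drainage is large. The proof, in Section~\ref{sec:auction}, uses no outside result.

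\paragraph{Remark} The theorem in~\cite{BKX} is stated for a particular random-partition auction. For completeness, Appendix~\ref{app} gives a separate short proof for that auction, with ratio $138$. Nothing else depends on the appendix.

\subsection{Previous Work}

The closest works are~\cite{BKX} and~\cite{KLR}, whose authors later published the result jointly~\cite{joint}. Both papers compute an optimal monotone price vector on a random half of the bidders, offer it to the other half, and mix this with an auction that is competitive against $\F$. Their difficulty is that the intervals on which the prices are constant depend on the sample. The proof in~\cite{BKX} applies Chernoff and union bounds to all large intervals at each price level, and treats the first levels and the sparse levels separately. It also invokes a sampling lemma from~\cite{LR}. The proof in~\cite{KLR} builds a recursive family of intervals and uses a matching and charging argument. We keep only the geometric grid of prices from these papers.

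Online learning was brought to digital goods auctions by Blum et al.~\cite{BKRW}. Blum and Hartline~\cite{BH} used an online auction to price offline bidders who are ordered by a public attribute, and we follow this plan. Aggarwal and Hartline~\cite{AH} studied monotone prices before~\cite{LR}. They obtained a constant fraction of the benchmark less an additive term $O(H\log\log\log H)$, for bids in $[1,H]$.

Our bucket rule is a form of the projected online gradient method of Zinkevich~\cite{zinkevich}, and the quadratic potential and the idea of competing with a moving target come from his analysis. Treating each price on its own scale is the theme of the multi-scale learning of Bubeck et al.~\cite{bubeck}. Paying for an additive loss by mixing in a second auction is also standard; see Chen, Gravin and Lu~\cite{CGL}. What we add is the observation that a monotone vector uses each price on just one interval, so that suitable step sizes turn both error terms of the gradient method into geometric series.

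\section{Notations and Preliminaries}

The bidders are $\I=\{1,\dots,n\}$, with $n\ge2$, indexed in the known order. Their bids are $\B=(b_1,\dots,b_n)$, with $b_i\ge0$, and $\B_{-i}$ omits the bid of bidder $i$. We write $h$ for the second highest entry of $\B$. We write $h_i$ for the second highest entry of $\B_{-i}$, with $h_i=0$ if $n=2$.

A bidder's utility is her valuation minus her payment if she gets the item, and zero otherwise. A deterministic auction is truthful if bidding her valuation always maximizes each bidder's utility and makes it nonnegative. A randomized auction is truthful if it is a distribution over deterministic truthful auctions. As usual, we identify bids with valuations.

A bidder who is offered a price $p$ buys exactly when $b_i\ge p$. So a price vector $\p$ has revenue
$$\rv(\p)=\sum_{i\,:\,b_i\ge\p(i)}\p(i).$$

\begin{define}
A price vector $\p$ is {\em monotone} if $0\le\p(1)\le\dots\le\p(n)\le h$. The benchmark $\M$ is the largest revenue of a monotone price vector, and $\F$ is the largest revenue of a constant one with price at most $h$.
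\end{define}

An auction is {\em $\alpha$-competitive} against a benchmark if, on every $\B$, its expected revenue is at least the benchmark divided by $\alpha$. The {\em Vickrey auction} sells one copy to a highest bidder at price $h$. It is truthful and earns $h$.

\section{The Auction}\label{sec:auction}

Let $L=\lceil\log_4 n\rceil$. The index $l$ always ranges over the {\em levels} $0,1,\dots,L$. Figure~\ref{fig:auction} describes the auction and its subroutine {\sc Sweep}, which computes a price distribution for each bidder from the earlier bids.

\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.4in}
{\bf Sweep}$(c)$

\smallskip
Let $q_l=c/4^l$ and $x^1_l=0$ for every level $l$. {\sc For} $i=1,\dots,n$:
\begin{itemize}
\item {\sc Fill.} Let $a^i_l=1$ if $b_i\ge q_l$, and $a^i_l=0$ otherwise. Put
$$z^i_l=x^i_l+2^{-l-1}a^i_l.$$
\item {\sc Drain.} Put
$$x^{i+1}_l=\max\{0,\;z^i_l-2^l y_i\},$$
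where $y_i\ge0$ is the smallest number that makes $\sum_l x^{i+1}_l\le1$.
\end{itemize}

{\bf Bucket Auction}
\begin{itemize}
\item With probability $49/57$, run the Vickrey auction.
\item Otherwise, for each bidder $i$, take the values $q_l$ and $x^i_l$ computed by {\sc Sweep}$(h_i)$. Offer her the price $q_l$ with probability $x^i_l$, and make no offer with probability $1-\sum_l x^i_l$.
\end{itemize}
\end{minipage}
}}
\caption{\label{fig:auction} The Bucket Auction. The number $x^i_l$ is the content of bucket $l$ when the sweep reaches bidder $i$.}
\end{figure}

As a function of $y_i$, the sum $\sum_l x^{i+1}_l$ is continuous, piecewise linear, nonincreasing and eventually zero. Hence $y_i$ exists and can be found by sorting the $L+1$ breakpoints, and the auction runs in polynomial time. Moreover,
\begin{equation}\label{eq:full}
\sum_l x^{i+1}_l=1\quad\text{whenever } y_i>0.
\end{equation}

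\begin{theorem}
The Bucket Auction is truthful.
\end{theorem}

\begin{proof}
Fix in advance the coin that selects the branch, and a uniform number in $[0,1]$ for each bidder from which her offer is drawn. The Vickrey branch is truthful. In the other branch, the offer to bidder $i$ is determined by $h_i$ and $b_1,\dots,b_{i-1}$, so her own bid only decides whether she accepts it.
\end{proof}

\subsection{Revenue Guarantee}

Assume that $h>0$, since otherwise $\M=0$. We analyze the single deterministic run {\sc Sweep}$(h)$, so that $q_l=h/4^l$ from now on. Let
$$r_i=\sum_l a^i_l\,q_l\,x^i_l,\qquad R=\sum_i r_i,\qquad Y=\sum_i y_i.$$
Thus $r_i$ is the expected payment of bidder $i$ under the distribution that this run gives her, and $Y$ is the total drainage. Let $G$ be the largest revenue of a monotone price vector with entries in $\{0,q_0,\dots,q_L\}$.

\begin{claim}\label{cl:round}
We have $\M\le4G+h$.
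\end{claim}

\begin{proof}
Round the entries of an optimal monotone vector down to $\{0,q_0,\dots,q_L\}$. The vector stays monotone, and every buyer still buys. A price of at least $q_L$ drops by a factor of at most $4$. The prices below $q_L$ earned at most $nq_L\le h$ in total.
\end{proof}

\subsubsection{Two Bounds on the Drainage}

A bucket holds at most one unit, so nearly everything poured into it during an interval must drain out during that interval. This gives the first bound.

\begin{lemma}\label{lm:lower}
We have $G\le2hY+4h$.
\end{lemma}

\begin{proof}
Take a vector that attains $G$, and let $J_l$ be the set of bidders to whom it assigns the price $q_l$. The sets $J_l$ are disjoint, and by monotonicity each is an interval. The update rule gives
$$2^{-l-1}a^i_l\le(x^{i+1}_l-x^i_l)+2^ly_i.$$
Sum this over $i\in J_l$. The differences telescope to at most $1$, since all contents lie in $[0,1]$. Multiplying by $2h\,2^{-l}$, we get
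$$q_l\sum_{i\in J_l}a^i_l\;\le\;2h\,2^{-l}+2h\sum_{i\in J_l}y_i.$$
The left side is the revenue of the vector from $J_l$. Summing over $l$ proves the lemma.
\end{proof}

For the second bound we use a potential that rises with the revenue and falls with the drainage.

\begin{lemma}\label{lm:upper}
We have $2hY\le R+G/2$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=h\sum_l2^{-l}x_l^2$. Expanding the squares in the fill step gives
\begin{equation}\label{eq:fill}
\Phi(z^i)-\Phi(x^i)=r_i+\frac14\sum_l2^{-l}q_l\,a^i_l.
\end{equation}
In the drain step, either $x^{i+1}_l=0$ or $z^i_l=x^{i+1}_l+2^ly_i$. In both cases $(z^i_l)^2-(x^{i+1}_l)^2\ge2^{l+1}y_i\,x^{i+1}_l$. Hence, by~(\ref{eq:full}),
\begin{equation}\label{eq:drain}
\Phi(z^i)-\Phi(x^{i+1})\ge2hy_i\sum_lx^{i+1}_l=2hy_i.
\end{equation}
The potential starts at zero and is never negative, so its total fall~(\ref{eq:drain}) is at most its total rise~(\ref{eq:fill}):
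$$2hY\le R+\frac14\sum_l2^{-l}\Big(q_l\sum_ia^i_l\Big).$$
The term in parentheses is the revenue of the constant vector $q_l$, which is at most $G$. Since $\sum_l2^{-l}\le2$, the lemma follows.
\end{proof}

\subsubsection{Main Analysis}

\begin{theorem}\label{thm:main}
The Bucket Auction is $57$-competitive against $\M$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lm:lower} and~\ref{lm:upper} give $G\le R+G/2+4h$, that is, $G\le2R+8h$. By Claim~\ref{cl:round},
$$\M\le8R+33h.$$
Fix two highest bidders. Every other bidder $i$ has $h_i=h$, and so pays $r_i$ in expectation in the second branch of the auction. The two omitted terms $r_i$ are at most $h$ each, so this branch earns at least $R-2h$. The expected revenue of the auction is therefore at least
$$\frac{49}{57}\,h+\frac{8}{57}\,(R-2h)=\frac{8R+33h}{57}\ge\frac{\M}{57}.\qedhere$$
\end{proof}

\appendix

\section{The Hybrid Auction Revisited}\label{app}

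With probability $1/2$, the Hybrid Auction of~\cite{BKX} runs the truthful auction of Ichiba and Iwama~\cite{ichiba}, which is $3.12$-competitive against $\F$. Otherwise it picks a uniformly random set $A\subseteq\I$ and sells only to $B=\I\setminus A$, as follows. Let $h_A\le h$ be the second highest bid in $A$, with $h_A=0$ if $|A|<2$. Call a price {\em admissible} if it is $0$ or a power of two not exceeding $h_A$. The auction finds nondecreasing admissible prices for $A$ that maximize the revenue from $A$. Each bidder in $B$ is offered the price of the nearest earlier bidder in $A$, or $0$ if there is none. No offer depends on the bid of its recipient, so the auction is truthful.

We bound the gap between the two halves in expectation, as is usual in learning theory. For that view of random-partition auctions, see~\cite{balcan}.

\begin{theorem}
The Hybrid Auction is $138$-competitive against $\M$.
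\end{theorem}

\begin{proof}
The prices on $A$ and $B$ together form a monotone vector $\p$. Let $R_A$ and $R_B$ be its revenues from $A$ and from $B$.

Round an optimal monotone vector down to powers of two, keeping its zeros. The result earns at least $\M/2$, and so earns at least $\M/4$ from $A$ in expectation. Now lower its entries above $h_A$ to the largest admissible price. Among its buyers in $A$, this affects only the highest bidder of $A$, who paid at most $h$. By the optimality of $\p$ on $A$,
$$\E[R_A]\ge\M/4-h.$$

For each power of two $q\le h$, list in order the $N_q\le\F/q$ bidders who bid at least $q$. Let $S_0=0,S_1,\dots,S_{N_q}$ be the simple random walk that steps up at the members of $A$ in this list and down at the members of $B$. The bidders who buy at price $q$ under $\p$ are consecutive in the list. So they contribute at most $q(\max_kS_k-\min_kS_k)$ to $R_A-R_B$. By the reflection principle, $\Pr[\max_kS_k\ge m]\le\Pr[|S_{N_q}|\ge m]$ for all integers $m\ge1$. Thus $\E[\max_kS_k]\le\E|S_{N_q}|\le\sqrt{N_q}$, and the minimum is symmetric. Since $2h\le\F$,
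$$\E[R_A-R_B]\le\sum_q2q\sqrt{N_q}\le2\sum_q\sqrt{q\F}\le\frac{2\sqrt{h\F}}{1-2^{-1/2}}\le5\F.$$
The two displays give $\M\le4\,\E[R_B]+22\F$. The auction earns at least $\E[R_B]/2+\F/6.24$ in expectation, and $22\times6.24<138$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} G.~Aggarwal and J.~D. Hartline. Knapsack auctions. In {\em SODA}, 2006.

\bibitem{balcan} M.-F. Balcan, A.~Blum, J.~D. Hartline, and Y.~Mansour. Reducing mechanism design to algorithm design via machine learning. {\em Journal of Computer and System Sciences}, 2008.

\bibitem{joint} S.~Bhattacharya, E.~Koutsoupias, J.~Kulkarni, S.~Leonardi, T.~Roughgarden, and X.~Xu. Near-optimal multi-unit auctions with ordered bidders. In {\em EC}, 2013. Journal version: Prior-free multi-unit auctions with ordered bidders. {\em Theoretical Computer Science}, 2020.

\bibitem{BKX} S.~Bhattacharya, J.~Kulkarni, and X.~Xu. Constant-competitive prior-free auction with ordered bidders. arXiv:1212.3079, 2012.

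\bibitem{BH} A.~Blum and J.~D. Hartline. Near-optimal online auctions. In {\em SODA}, 2005.

\bibitem{BKRW} A.~Blum, V.~Kumar, A.~Rudra, and F.~Wu. Online learning in online auctions. {\em Theoretical Computer Science}, 2004.

\bibitem{bubeck} S.~Bubeck, N.~R. Devanur, Z.~Huang, and R.~Niazadeh. Multi-scale online learning and its applications to online auctions. arXiv:1705.09700, 2017.

\bibitem{CGL} N.~Chen, N.~Gravin, and P.~Lu. Competitive analysis via benchmark decomposition. arXiv:1411.2079, 2014.

\bibitem{goldberg} A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, M.~Saks, and A.~Wright. Competitive auctions. {\em Games and Economic Behavior}, 2006.

\bibitem{ichiba} T.~Ichiba and K.~Iwama. Averaging techniques for competitive auctions. In {\em ANALCO}, 2010.

\bibitem{KLR} E.~Koutsoupias, S.~Leonardi, and T.~Roughgarden. Near-optimal multi-unit auctions with ordered bidders. arXiv:1212.2825, 2012.

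\bibitem{LR} S.~Leonardi and T.~Roughgarden. Prior-free auctions with ordered bidders. In {\em STOC}, 2012.

\bibitem{myerson} R.~B. Myerson. Optimal auction design. {\em Mathematics of Operations Research}, 1981.

\bibitem{zinkevich} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In {\em ICML}, 2003.

\end{thebibliography}

\end{document}
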